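\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cantor}{\{0,1\}^{\N}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\les}{\leq_\sigma}

\title{Initial segments of the point degree spectra of Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara and Pauly showed that the second-level Borel isomorphism types of Polish spaces are governed by their point degree spectra. They constructed continuum many types and asked whether the natural order on them is dense. We answer this question negatively and determine the finite initial segments of the order. There is a compact metrizable space which is not countable dimensional and is $\sigma$-homeomorphic to each of its $G_\delta$ subspaces that is not countable dimensional. More generally, every finite distributive lattice occurs as an interval directly above every uncountable weakly infinite dimensional compactum. The first-order theory of the order is computably isomorphic to true second-order arithmetic. The proofs combine cup products in \v{C}ech cohomology with a topological form of the priority method.
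\end{abstract}

\section{Introduction}

\subsection*{Computability Theory}

\name{Miller} \cite{Mil} discovered that a point of the Hilbert cube need not have a Turing degree. \name{Kihara} and \name{Pauly} \cite{KP} explained this through the \emph{point degree spectrum} of a space, the set of degrees of its points. For Polish spaces $\X$ and $\Y$, the spectrum of $\X$ is contained in that of $\Y$ relative to some oracle exactly when $\X$ is a countable union of subspaces each of which embeds into $\Y$. We write $\X\les\Y$ for this relation and call its equivalence classes \emph{$\sigma$-homeomorphism types}. Let $\PP$ be the partial order of the types of uncountable Polish spaces. Its least element is the type of Cantor space, whose points have the Turing degrees. Its greatest element is the type of the Hilbert cube, whose points have the continuous degrees.

\name{Kihara} and \name{Pauly} proposed to study $\PP$ as a degree structure in its own right. They named three test questions \cite[Section 3.2]{KP}: the analogues of Post's problem, of the Friedberg--Muchnik theorem, and of the density theorem of \name{Sacks} \cite{Sac}. They settled the first two, and embedded the inclusion order on countable subsets of $\omega_1$ into $\PP$. The third was left open.

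\begin{problem}[The Density Problem]\label{prob:density}
If $\X<_\sigma\Y$ are uncountable Polish spaces, is there a Polish space $\Z$ with $\X<_\sigma\Z<_\sigma\Y$?
\end{problem}

An embedding theorem says nothing about the types lying between the ones it constructs. For the Turing degrees, such control came from the minimal degree of \name{Spector} \cite{Spe} and the initial segments of \name{Lachlan} \cite{Lac}. Later \name{Simpson} \cite{Sim} determined the complexity of their first-order theory. We prove counterparts of these three results for $\PP$.

\subsection*{Descriptive Set Theory}

The order $\PP$ also has a classical meaning. Polish spaces $\X$ and $\Y$ have the same type if and only if some bijection between $\N\times\X$ and $\N\times\Y$ preserves $G_{\delta\sigma}$ sets in both directions. This in turn holds if and only if the Banach algebras of bounded Baire class two functions on these spaces are linearly isometric. These equivalences rest on work of \name{Jayne} \cite{Jay}, \name{Motto Ros} \cite{MR}, and \name{Pawlikowski} and \name{Sabok} \cite{PS}; see \cite[Section 3.2]{KP}.

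The least type consists of the countable dimensional spaces. \name{Pol} \cite{Pol} solved a problem of Alexandrov by finding a weakly infinite dimensional compactum outside it, and \cite{KP} gives continuum many types of such compacta. At the bottom of $\PP$, Problem \ref{prob:density} asks whether the failure of countable dimensionality can always be weakened.

\begin{problem}\label{prob:minimal}
Does every compactum which is not countable dimensional have a $G_\delta$ subspace of strictly smaller type which is still not countable dimensional?
\end{problem}

\subsection*{Summary of Results}

Both problems have negative answers.

\begin{theorem}\label{thm:minimal}
There is a weakly infinite dimensional compactum $\mathbf K$ which is not countable dimensional, and whose type is minimal among the types of Polish spaces that are not countable dimensional. In particular, every $G_\delta$ subspace of $\mathbf K$ is either countable dimensional or $\sigma$-homeomorphic to $\mathbf K$.
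\end{theorem}

This is the simplest case of our main result. For a partial order $P$, let $\mathrm{Down}(P)$ be the lattice of its downward closed subsets.

\begin{theorem}[Interval Theorem]\label{thm:interval}
Let $\X$ be an uncountable Polish space with no strongly infinite dimensional compact subspace. Let $P$ be a countable partial order in which every element has finitely many predecessors. Then there is a Polish space $\Y$ such that the interval $[\X,\Y]$ of $\PP$ is isomorphic to $\mathrm{Down}(P)$.
\end{theorem}

Thus every uncountable weakly infinite dimensional compactum has a minimal cover. For $\X=\Cantor$ the intervals are initial segments, and they yield the following.

\begin{theorem}\label{thm:theory}
\begin{enumerate}
\item Up to isomorphism, the finite initial segments $[\Cantor,\Y]$ of $\PP$ are exactly the finite distributive lattices.
\item The first-order theory of $\PP$ is computably isomorphic to true second-order arithmetic.
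\end{enumerate}
\end{theorem}

To our knowledge, no gap in $\PP$ was known before. The difficulty is that a minimal space has to defeat all of its own $G_\delta$ subsets while being a $G_\delta$ set itself. Our points are built from blocks of coordinates, and each block announces the next stage of the construction. Three mechanisms act together.
\begin{itemize}
\item The possible continuations of a point always form a cohomologically large compact set. This keeps the space from being countable dimensional.
\item Finitely many constructions can be merged so that they continue with a common tail. This makes every basic piece of the space absorb the whole space.
\item A priority argument ensures that a $G_\delta$ set contains a whole basic piece as soon as it contains one point with a coordinate that codes the set.
\end{itemize}

Several ingredients come from earlier work. Letting a coordinate code a set of points goes back to \name{Rubin}, \name{Schori} and \name{Walsh} \cite{RSW}. Coding at locations that are known to be unconstrained is due to \name{Miller} \cite[Lemma 9.2]{Mil}, and \cite[Section 5]{KP} showed how to do it inside a Polish space. Our priority argument is modelled on the construction of thin $\Pi^0_1$ classes (\name{Martin} and \name{Pour-El} \cite{MP}; see also \cite{CDJS}), moved up by one jump in the spirit of \name{Harrington} \cite{Har}. The proofs below are topological and use none of these results.

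Section \ref{sec:large} treats large compact sets and their amalgamation. Section \ref{sec:construction} constructs the spaces. Section \ref{sec:intervals} proves Theorems \ref{thm:interval} and \ref{thm:minimal}, and Section \ref{sec:theory} proves Theorem \ref{thm:theory}.

\subsection*{Future work}

Our method does not treat intervals above an arbitrary space containing a strongly infinite dimensional compactum. In particular, we do not decide whether every type below the Hilbert cube has a minimal cover. Also, minimality is always meant among Polish spaces; we make no claim about Borel subspaces of higher class.

\section{Preliminaries}

\subsection{Topology and Dimension}

All spaces are separable and metrizable. We write $\I=[0,1]$ and $\Q=\I^\N$. A \emph{word} is a finite sequence of elements of $\I$. Concatenation is written as juxtaposition, and $wZ=\{wz:z\in Z\}$ for $Z\subseteq\Q$. Topological sums are written $\oplus$; they give countable joins in $\PP$.

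We refer to \cite{Eng} for dimension theory. A space is \emph{countable dimensional} if it is a countable union of zero-dimensional subspaces, that is, if it is $\les\Cantor$. A compactum is \emph{strongly infinite dimensional} if it has a sequence of pairs of disjoint closed sets such that every choice of partitions between the pairs has nonempty intersection. Otherwise it is \emph{weakly infinite dimensional}. A compactum without nondegenerate connected subsets is zero-dimensional, hence weakly infinite dimensional.

\begin{fact}[\name{Lavrentiev}; see {\cite[Theorem 3.9]{Kec}}]\label{fact:lav}
If $\Z$ and the spaces $\Y_n$ are Polish and $\Z\les\bigoplus_n\Y_n$, then $\Z$ is a countable union of $G_\delta$ sets, each homeomorphic to a $G_\delta$ subset of some $\Y_n$.
\end{fact}

\begin{fact}[\name{Lelek} \cite{Lel}]\label{fact:lelek}
Every Polish space has a metrizable compactification with countable dimensional remainder. Hence every element of $\PP$ is the type of a compactum.
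\end{fact}

The next observation is the topological content of \name{Miller}'s lemma that continuous degrees are almost total.

\begin{observation}\label{obs:zero}
For each real $t$, the points of $\Q$ with no coordinate in $t+\mathbb Q$ form a zero-dimensional set, since $\I\setminus(t+\mathbb Q)$ is zero-dimensional.
\end{observation}

\subsection{Simple Sets and Tame Maps}

Call a set \emph{simple} if it is both $F_\sigma$ and $G_\delta$. Call a partial map on a space $T$ \emph{tame} if $T$ is a countable union of closed sets, on each of which the map is either nowhere defined, or everywhere defined and continuous. Tame maps are closed under composition, pairing, and definition by cases along a countable $F_\sigma$ partition. The preimage of a simple set under a tame map is simple.

\subsection{Universal Sets}\label{sec:universal}

Fix a closed set $U\subseteq\mathbb R\times\N\times\Q$ such that every sequence $(F_j)_j$ of closed subsets of $\Q$ has the form $F_j=\{x:(t,j,x)\in U\}$ for some $t\in\I$. In this situation we call $t$ a \emph{code of the $G_\delta$ set} $\Q\setminus\bigcup_jF_j$.

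Enumerate $\N\times\mathbb Q$ by natural numbers $e$, with $e=0$ standing for $(0,0)$. If $e$ stands for $(i,r)$, put $t_e(x)=x(i)+r$, for $x\in\Q$ or a word $x$ of length greater than $i$. Define
\[
E_{e,j}=\{x\in\Q:(t_e(x),j,x)\in U\},\qquad G_e=\Q\setminus\bigcup_jE_{e,j}.
\]
The sets $E_{e,j}$ are closed, and
\begin{equation}\label{eq:selfcode}
\text{if $t_e(x)$ is a code of $Z$, then }\ x\in Z\iff x\in G_e.
\end{equation}
For $\tau\geq1$, let $E^\tau_{e,j}$ be the closed set of points at distance at least $1/\tau$ from $E_{e,j}$ (all of $\Q$, if $E_{e,j}$ is empty).

Fix also Cantor sets in the intervals $[2^{-2m-1},2^{-2m}]$, $m\in\N$, and let $D$ be their union. The set $D$ is locally closed and zero-dimensional, and it maps continuously onto any countable topological sum of finite dimensional cubes.

\begin{lemma}\label{lem:universal}
For every Polish space $\X$ there is a $G_\delta$ set $H\subseteq\I\times\Q$ such that every section $H_t$ embeds into $\X$, and every subset of $\Q$ that embeds into $\X$ lies in some $H_t$.
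\end{lemma}

\begin{proof}
Regard $\X$ as a $G_\delta$ subset of $\Q$, and let $(V_i)_i$ be a base of nonempty open sets for $\Q$. For $r\subseteq\N^2$ and $x\in\Q$, consider the family of all $V_j$ such that $x\in V_i$ for some $(i,j)\in r$. Suppose that it has the finite intersection property and contains sets of arbitrarily small diameter. Then let $g_r(x)$ be the unique point common to the closures of its members. The map $(r,x)\mapsto g_r(x)$ is continuous on a $G_\delta$ set. A continuous map $g:A\to\Q$ with $A\subseteq\Q$ is a restriction of $g_r$ for $r=\{(i,j):g[V_i\cap A]\subseteq V_j\}$.

Let $H$ consist of all $((r,r'),x)$ with $g_r(x)\in\X$ and $g_{r'}(g_r(x))=x$, and identify the space of pairs $(r,r')$ with a Cantor set in $\I$.
\end{proof}

\section{Large Compact Sets}\label{sec:large}

\subsection{Essential Sets}

Let $K$ be a compactum with distinguished continuous functions $f_0,f_1,\ldots:K\to\I$. For subsets of $\Q$ these are the coordinates. We use \v{C}ech cohomology with coefficients in $\mathbb Z/2$.

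For finite $A\subseteq\N$ and closed $L\subseteq K$, let $\partial_AL$ be the set of points of $L$ at which some $f_i$, $i\in A$, equals $0$ or $1$. We call $L$ \emph{$A$-essential} if the map
\[
(f_i)_{i\in A}:(L,\partial_AL)\longrightarrow(\I^A,\partial\I^A)
\]
pulls the generator of $\check H^{|A|}(\I^A,\partial\I^A)$ back to a nonzero class $\gamma_A$. Being $\emptyset$-essential means being nonempty. For infinite $M$, we call $L$ \emph{$M$-essential} if it is $A$-essential for every finite $A\subseteq M$. Finally, $L$ is \emph{$N$-large} if it is $[N,\infty)$-essential, and \emph{large} if it is $N$-large for some $N$. The Hilbert cube is $0$-large.

\begin{fact}\label{fact:cech}
Let $A$ and $B$ be finite, and let all sets below be closed.
\begin{enumerate}
\item If $L$ is $A$-essential, $L\subseteq L'$ and $B\subseteq A$, then $L'$ is $B$-essential.
\item If $L$ is not $A$-essential, then neither is some closed neighborhood of $L$. Hence a decreasing intersection of $A$-essential sets is $A$-essential.
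\item A finite disjoint union of sets that are not $A$-essential is not $A$-essential.
\item If $A\cap B=\emptyset$ and $L_0\cup L_1$ is $(A\cup B)$-essential, then $L_0$ is $A$-essential or $L_1$ is $B$-essential.
\item The product of an $A$-essential and a $B$-essential compactum is essential for the disjoint union of the two families of functions.
\end{enumerate}
\end{fact}

These are standard properties of \v{C}ech cohomology of compact pairs \cite[Chapter 6]{Spa}. Item 1 follows from naturality and $\gamma_A=\gamma_B\smile\gamma_{A\setminus B}$. Items 2, 3 and 5 are continuity, additivity and the K\"unneth formula. For item 4, put $L=L_0\cup L_1$. If both conclusions fail, then $\gamma_A$ comes from $\check H^*(L,\partial_AL\cup L_0)$ and $\gamma_B$ comes from $\check H^*(L,\partial_BL\cup L_1)$. Their product then comes from $\check H^*(L,L)=0$.

\begin{lemma}\label{lem:partition}
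Let $L$ be $A$-essential and $i\in A$. Let $C\subseteq L$ be closed, and suppose that $L\setminus C$ is a disjoint union of relatively open sets $V_0,V_1$ with $f_i<1$ on $V_0$ and $f_i>0$ on $V_1$. Then $C$ is $(A\setminus\{i\})$-essential.
\end{lemma}

\begin{proof}
Otherwise some closed neighborhood $L_0$ of $C$ in $L$ is not $(A\setminus\{i\})$-essential. The closure $L_1$ of $L\setminus L_0$ is the disjoint union of the compact sets $L_1\cap V_0$ and $L_1\cap V_1$. On each of them $f_i$ factors through a pair consisting of an interval and one endpoint. So $L_1$ is not $\{i\}$-essential, contrary to Fact \ref{fact:cech}(4).
\end{proof}

The lemma applies to $C=\{x\in L:f_i(x)=g(x)\}$ for any continuous $g:L\to\I$. It also applies to any partition between $f_i^{-1}(0)$ and $f_i^{-1}(1)$. By compactness, an $M$-essential set with $M$ infinite is therefore strongly infinite dimensional.

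\subsection{Refinement and Amalgamation}

\begin{lemma}\label{lem:refine}
Let $L$ be large.
\begin{enumerate}
\item For each closed $F$, some large subset of $L$ is contained in $F$ or disjoint from $F$.
\item If the $F_j$ are closed and $L\setminus\bigcup_jF_j$ contains no strongly infinite dimensional compactum, then some $L\cap F_j$ is large.
\item Every continuous $g:L\to\I$ has a large fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be $N$-large. We first note:
\begin{quote}
$(*)$ If $L'$ is $M$-essential and $L'\cap F$ is not $A$-essential for a finite $A\subseteq M$, then $L'$ has an $(M\setminus A)$-essential subset disjoint from $F$.
\end{quote}
Indeed, take a closed neighborhood of $L'\cap F$ in $L'$ which is not $A$-essential. By Fact \ref{fact:cech}(4), the closure of its complement in $L'$ works. This gives (1).

Suppose that no $L\cap F_j$ in (2) is large. Choose pairwise disjoint finite sets $A_j\subseteq[N,\infty)$ such that $L\cap F_j$ is not $A_j$-essential and $M=[N,\infty)\setminus\bigcup_jA_j$ is infinite. Apply $(*)$ to $F_0,F_1,\ldots$ in turn and intersect. We obtain an $M$-essential subset of $L\setminus\bigcup_jF_j$, a contradiction.

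Suppose that no fiber in (3) is large, and let $N'\geq N$. By Fact \ref{fact:cech}(1,2) and compactness of $\I$, there are a finite $A\subseteq[N',\infty)$ and $\varepsilon>0$ such that no preimage of a closed interval of length at most $\varepsilon$ is $A$-essential. Doing this twice, we obtain disjoint sets $A,B\subseteq[N,\infty)$ that work for the same $\varepsilon$. Divide $\I$ into consecutive closed intervals of length at most $\varepsilon$. The preimage of the union of the even intervals is not $A$-essential, and that of the odd intervals is not $B$-essential. This contradicts Fact \ref{fact:cech}(4).
\end{proof}

The next lemma lets finitely many large sets share a tail. Given $N_0,\ldots,N_k\in\N$ and $c\in\I$, put $B(c)=\prod_{i\leq k}(\I^{N_i}\times\{c\})$. For $v=(v_0,\ldots,v_k)\in B(c)$, let $u_i(v)$ be the concatenation of the words $v_0,\ldots,v_k$ with $v_i$ moved to the front:
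\[
u_i(v)=v_i\,v_0\cdots v_{i-1}\,v_{i+1}\cdots v_k.
\]

\begin{lemma}[Amalgamation]\label{lem:amalgam}
If $K_i\subseteq\Q$ is $N_i$-large for each $i\leq k$, then
\[
J=\{(v,z)\in B(c)\times\Q:u_i(v)z\in K_i\text{ for all }i\leq k\}
\]
is $0$-large with respect to the coordinates of $z$.
\end{lemma}

\begin{proof}
Let $\ell$ be the common length of the words $u_i(v)$. The map $(v,z)\mapsto(u_i(v)z)_{i\leq k}$ identifies $J$ with the set of $(y^0,\ldots,y^k)\in\prod_iK_i$ satisfying the following equations.
\begin{itemize}
\item $y^i(N_i)=c$ for $i\leq k$.
\item $y^i(m)=y^{i'}(m')$ for $N_i<m<\ell$, where position $m$ of $u_i(v)$ holds the letter $v_{i'}(m')$.
\item $y^i(m)=y^0(m)$ for $i\geq1$ and $m\geq\ell$.
\end{itemize}
By Fact \ref{fact:cech}(5), the product is essential for every finite family of functions $y^i(m)$ with $m\geq N_i$. The left sides of the equations are distinct functions of this kind, and none is of the form $y^0(m)$ with $m\geq\ell$.

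Let $A$ be a finite family of functions of the latter form. Applying Lemma \ref{lem:partition} once for each equation, we see that any finitely many of the equations define an $A$-essential set. By Fact \ref{fact:cech}(2), $J$ is $A$-essential.
\end{proof}

\section{Construction}\label{sec:construction}

Fix $\X$ and $P$ as in Theorem \ref{thm:interval}. List $P$ in a finite or infinite sequence in which $b$ precedes $a$ whenever $b<a$. By recursion along this list we construct $G_\delta$ sets $\Y_a\subseteq\Q$ without nondegenerate connected subsets.

At stage $a$, put
\[
\X_a=\X\oplus\bigoplus_{b\text{ precedes }a}\Y_b.
\]
This Polish space has no strongly infinite dimensional compact subspace. Let $H^a$ be given by Lemma \ref{lem:universal} for $\X_a$, and let $s_a\in\I$ be a code of the $G_\delta$ set $\{s\,t\,y:s,t\in\I,\ y\in H^a_t\}$. By \eqref{eq:selfcode},
\begin{equation}\label{eq:avoid}
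s_a\,t\,y\in G_0\iff y\in H^a_t.
\end{equation}

\subsection{States and Meetings}

Regard the symbols $\Q$, $E_{e,j}$ and $E^\tau_{e,j}$ as a countable discrete set of labels.

\begin{definition}
Consider a tuple $p=(\Lambda,N,n,\delta)$, where $\Lambda$ is a nonempty finite list of pairs $(w,E)$ of a word and a label, and $N,n,\delta\in\N$. Put
\[
K(p)=\{z\in\Q:wz\in E\text{ for all }(w,E)\in\Lambda\}.
\]
We call $p$ a \emph{state} if $K(p)$ is $N$-large. The words in $\Lambda$, counted by their positions in the list, are the \emph{members} of $p$. We call $N(p)=N$ the \emph{threshold}, $n(p)=n$ the \emph{level}, and $\delta(p)=\delta$ the \emph{credit} of $p$.
\end{definition}

The tuples form a countable sum of cubes. The states form a closed subset of it, by Fact \ref{fact:cech}(2) and because $\{(p,z):z\in K(p)\}$ is closed. The \emph{initial state} $p_*$ has the single pair $(\text{empty word},\Q)$ and $N=n=\delta=0$.

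A \emph{meeting} is a tuple $(p_0,\ldots,p_k;a,t,\delta')$ consisting of states $p_i$, a \emph{tag} $a\in P$, a real $t\in\I$, and $\delta'\in\N$. The meetings also form a closed subset of a countable sum of cubes. Fix a continuous map of $D$ onto that sum, and call $c\in D$ a \emph{meeting code} if its value is a meeting. The set of meeting codes is locally closed in $\I$.

Let $c$ code the meeting above. Define $B(c)$ and $u_i(v)$ using $N_i=N(p_i)$, and put $n'=1+\max_in(p_i)$. A \emph{test} is a tuple $(i,w,e,j)$, where $w$ is a member of $p_i$ and $e,j\leq n'$. A \emph{verdict} answers each test with yes or no. Given $v\in B(c)$, a verdict, and integers $j^*\geq0$ and $\tau\geq1$, let $\Lambda'$ list the following pairs in a fixed order.
\begin{itemize}
\item $(w\,u_i(v),E)$, for each $i\leq k$ and each pair $(w,E)$ of $p_i$.
\item For each test $(i,w,e,j)$, the pair $(w\,u_i(v),E_{e,j})$ if the answer is yes, and the pair $(w\,u_i(v),E^\tau_{e,j})$ if it is no.
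\item $(s_a\,t\,u_0(v),E_{0,j^*})$.
\end{itemize}
We call $(\Lambda',\tau,n',\delta')$ the \emph{outcome} of these data.

\begin{lemma}\label{lem:outcome}
For every meeting code $c$, some outcome is a state.
\end{lemma}

\begin{proof}
The set $J$ of Lemma \ref{lem:amalgam}, formed from the sets $K(p_i)$, is large. By \eqref{eq:avoid}, its points with $s_a\,t\,u_0(v)z\in G_0$ form a set that embeds into $\X_a$. By Lemma \ref{lem:refine}(2), the condition $s_a\,t\,u_0(v)z\in E_{0,j^*}$ defines a large subset of $J$ for some $j^*$.

Apply Lemma \ref{lem:refine}(1) once for each test, to the closed condition $w\,u_i(v)z\in E_{e,j}$. This gives a verdict and a smaller large set. By compactness, the conditions attached to the answers no hold on this set for all sufficiently large $\tau$. Finally, use Lemma \ref{lem:refine}(3) to make each letter of $v$ constant. We obtain a large set $\{v\}\times K'$. For sufficiently large $\tau$, the set $K'$ is $\tau$-large and is contained in the set $K(\cdot)$ of the outcome.
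\end{proof}

Let $(j^*(c),\tau(c))$ be the first pair, in a fixed enumeration, for which some $v$ and some verdict give a state. For a fixed pair, the meeting codes for which this happens form a relatively closed set, since $v$ ranges over a compact set. So $c\mapsto(j^*(c),\tau(c))$ is tame. At stage $a$, only meetings whose tag is $a$ or precedes $a$ are used.

\begin{definition}
A \emph{step} is a triple $(p,u,p')$ for which there are a meeting code $c$, an element $v\in B(c)$ and a verdict such that:
\begin{enumerate}
\item the outcome, formed with $(j^*(c),\tau(c))$, is the state $p'$;
\item $p$ occurs in the meeting, and $u=u_i(v)$ for the least $i$ with $p_i=p$.
\end{enumerate}
\end{definition}

The step determines $c=u(N(p))$, so we may speak of its meeting and its tag. The essential feature of the definition is its symmetry:
\begin{equation}\label{eq:symmetry}
\text{if $(p,u,p')$ is a step and $q$ occurs in its meeting, then some $(q,\tilde u,p')$ is a step with that meeting.}
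\end{equation}

\subsection{Paths}

A \emph{path} is a finite or infinite sequence $(p_0,u_0,p_1,u_1,\ldots)$ of consecutive steps. Its \emph{length} is the number of steps, and its \emph{word} is $u_0u_1\cdots$. Levels increase strictly along a path. A pair $(w,E)$ of $p_0$ reappears in $p_m$ as $(w\,u_0\cdots u_{m-1},E)$.

The steps form a simple set. Given $p$ and $y\in\Q$, there is at most one step $(p,u,p')$ such that $y=uz$ with $z\in K(p')$. Indeed, $c=y(N(p))$ determines the length of $u$ and hence $v$. The verdict is determined by $z$, because $E_{e,j}$ and $E^\tau_{e,j}$ are disjoint. Once $c$ is known there are finitely many candidates, each checked by closed conditions. So this step, together with $z$, is a tame partial function of $(p,y)$.

If $y$ is the word of an infinite path from $p_0$, we say that $y$ \emph{follows} the path, and we write $y_m=u_mu_{m+1}\cdots$.

\begin{lemma}\label{lem:paths}
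There is a countable family $\Phi$ of embeddings of subsets of $\Q$ into $\Q$ such that the following hold whenever $y$ follows an infinite path $(p_0,u_0,p_1,\ldots)$.
\begin{enumerate}
\item $y_m\in K(p_m)$ for all $m$. In particular, $p_0$ and $y$ determine the path.
\item If $w$ is a member of $p_0$, then $wy\in E_{e,j}$ if and only if some $p_m$ has the pair $(w\,u_0\cdots u_{m-1},E_{e,j})$.
\item For each $m$ there is $\varphi\in\Phi$ with $y=\varphi(y_m)$.
\end{enumerate}
Moreover, the set of points following infinite paths from a fixed state has no nondegenerate connected subset.
\end{lemma}

\begin{proof}
(1) Let $(w,E)$ be a pair of $p_m$. For every $m'>m$, the nonempty set $w\,u_m\cdots u_{m'-1}K(p_{m'})$ lies in $E$. Since $E$ is closed, $wy_m\in E$.

(2) One direction follows from (1). Conversely, let $wy\in E_{e,j}$ and take $m\geq1$ with $n(p_m)\geq e,j$. The step into $p_m$ tests the member $w\,u_0\cdots u_{m-2}$ against $E_{e,j}$. By (1) the answer is yes.

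(3) The word $u_0\cdots u_{m-1}$ is a final segment of a member of $p_m$, and $p_m$ occurs in the meeting coded by $y_m(N(p_m))$. Accordingly, for each $(N,i,i',d)\in\N^4$ we put the following partial map into $\Phi$. Given $z$, decode the meeting from $z(N)$, take the $i'$-th member of its $i$-th state, and prefix the last $d$ letters of that member to $z$. This map is continuous, and the shift by $d$ is its inverse.

For the last assertion, let $C$ be a connected set of points following paths from a fixed state, and let $c_m$ be the meeting code of the $m$-th step. The position of $c_0$ in $y$ is fixed, and the position of $c_{m+1}$ is determined by $c_0,\ldots,c_m$. Since $D$ is zero-dimensional, induction shows that every $c_m$ is constant on $C$. By the proof of (3), every coordinate then takes only finitely many values on $C$. So $C$ has at most one point.
\end{proof}

\subsection{The Priority Argument}

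A \emph{requirement} of a state $p$ is a pair $(w,e)$, where $w$ is a member of $p$ and $e\leq n(p)$. A finite path from $p$ with word $u$ \emph{meets} $(w,e)$ if its last state has a pair $(wu,E_{e,j})$ for some $j$. The \emph{score} of the path is the number of requirements of $p$ that it meets. The score is a tame function of the path. It does not decrease when the path is extended, and it is bounded by a locally constant function of $p$. By Lemma \ref{lem:paths}(2), an infinite path followed by $y$ meets $(w,e)$ at some point exactly when $wy\notin G_e$.

Next we arrange for a real to name a sequence of states. Fix a continuous map $\mathbb R\to\Q$ which takes $\I$ onto $\Q$, and a continuous map of $D$ onto the space of all tuples $(\Lambda,N,n,\delta)$. Let $\theta_n(t)$ be the tuple named by the $n$-th coordinate of the image of $t$, provided that this coordinate lies in $D$ and the tuple is a state. Each partial map $\theta_n$ is tame, and every sequence of states equals $(\theta_n(t))_n$ for some $t\in\I$.

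The \emph{partners} of $p$ are the states $\theta_{n(p)}(t_e(w))$, taken over the requirements $(w,e)$ of $p$ for which they are defined. There are finitely many of them.

\begin{definition}
Let $p$ be a state. A step $(q,u,q')$ is \emph{$p$-proper} if one of the following holds.
\begin{enumerate}
\item $\delta(p)>0$ and $\delta(q')<\delta(p)$.
\item $\delta(p)=0$, $\delta(q')=n(p)$, and every partner of $p$ occurs in the meeting of the step.
\end{enumerate}
\end{definition}

This is a simple condition on $p$ and the step. By Lemma \ref{lem:outcome}, for any states $p,q$ and any $t\in\I$, there is a $p$-proper step from $q$ whose meeting has the form $(q,\ldots;a,t,\delta')$.

We would like to keep only the paths of the highest possible score. The highest score need not be a tame function of the state, so we discard a path only when a better one has been detected by a search bounded in terms of its length.

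\begin{definition}\label{def:alive}
We define the \emph{$a$-alive} finite paths by recursion on their length. Paths of length $0$ are $a$-alive. Suppose that the $a$-alive paths of each length $m'<m$ form a simple set. Then the states from which there is an $a$-alive path of length $m'$ and score $s$ form a $\sigma$-compact set. Write it, once and for all, as a union of compact sets $C(m',s,i)$, $i\in\N$.

A path $\nu$ of length $m$ from $p$ with score $s$ is $a$-alive if the following hold.
\begin{itemize}
\item[(A1)] Its initial segment of length $m-1$ is $a$-alive, and its last tag is $\leq a$.
\item[(A2)] $p\notin C(m',s',i)$ whenever $m',i<m$ and $s'>s$.
\item[(A3)] The part of $\nu$ after its shortest initial segment of score $s$ is \emph{$p$-admissible}. This means that it has the form $\lambda$ or $\lambda\pi\nu'$, where $\lambda$ is empty or $b$-alive for some $b<a$, $\pi$ is a $p$-proper step with tag $a$, and $\nu'$ is $a$-alive.
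\end{itemize}
\end{definition}

In (A3), $\nu'$ is shorter than $\nu$, and $\pi$ is the first step with tag $a$ in the part concerned. Since $a$ has finitely many predecessors, the three conditions are simple, so the recursion continues. Initial segments of alive paths are alive, and initial segments of admissible paths are admissible.

Let $\Y_a(p)$ be the set of $y\in\Q$ that follow an infinite path from $p$ all of whose finite initial segments are $a$-alive. The first $m$ steps are a tame function of $y$, so $\Y_a(p)$ is an intersection of countably many simple sets. Hence it is $G_\delta$. By Lemma \ref{lem:paths} it has no nondegenerate connected subset. We put
\[
\Y_a=\Y_a(p_*).
\]
This completes stage $a$.

\subsection{Anchors}

Call an $a$-alive path from $p$ \emph{optimal} if it has the largest score among the $a$-alive paths from $p$, and no proper initial segment has the same score. Since scores are bounded, every state has an optimal path.

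\begin{lemma}\label{lem:optimal}
\begin{enumerate}
\item If $\nu$ is an optimal path from $p$, and $\rho$ is a $p$-admissible path starting at the end of $\nu$, then $\nu\rho$ is $a$-alive and has the same score as $\nu$.
\item The path of any $y\in\Y_a(p)$ begins with an optimal path, and all finite initial segments of the remainder are $p$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the length of $\rho$. Condition (A1) holds by the induction hypothesis. Condition (A2) holds because no $a$-alive path from $p$ has a larger score than $\nu$. If the last step raised the score, then (A3) would hold trivially, and $\nu\rho$ would be an $a$-alive path of larger score than $\nu$. So the score is unchanged, and (A3) holds by assumption.

(2) Let $s$ be the eventual score along the path. If an $a$-alive path from $p$ had score $s'>s$, then $p$ would lie in some $C(m',s',i)$, and all sufficiently long initial segments would violate (A2). So the shortest initial segment of score $s$ is optimal. The rest follows from (A3).
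\end{proof}

Let $y\in\Y_a(p)$, and let $\nu$ be its optimal initial segment. There are two cases.
\begin{itemize}
\item[(i)] No step after $\nu$ has tag $a$. Since $a$ has finitely many predecessors, the tail of $y$ after $\nu$ lies in $\Y_b(h)$ for some $b<a$, where $h$ is the last state of $\nu$.
\item[(ii)] The path begins with $\nu\lambda\pi$ as in (A3). If $q$ is the last state and $W$ is the word of $\nu\lambda\pi$, then the tail of $y$ after $W$ lies in $\Y_a(q)$. Moreover $W\,\Y_a(q)\subseteq\Y_a(p)$ by Lemma \ref{lem:optimal}(1).
\end{itemize}
In case (ii) we repeat the analysis from $q$. Say that $y$ has \emph{kind $a$} if its path has infinitely many steps with tag $a$. If it does not, then case (i) eventually occurs, and Lemma \ref{lem:paths}(3) gives
\begin{equation}\label{eq:lower}
y=\varphi(z)\quad\text{for some $\varphi\in\Phi$, $b<a$, state $h$ and $z\in\Y_b(h)$.}
\end{equation}

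If $y$ has kind $a$, then case (ii) recurs forever. We obtain states $q_0=p,q_1,q_2,\ldots$, the \emph{anchors} of $y$. They are reached after initial segments $W_0,W_1,\ldots$ of $y$, and $W_i\,\Y_a(q_i)\subseteq\Y_a(p)$. The step into $q_{i+1}$ is $q_i$-proper, and $n(q_i)\to\infty$. Hence
\begin{equation}\label{eq:credit}
\delta(q_i)=0\text{ for infinitely many $i$,}\qquad\text{and}\qquad\sup_i\delta(q_i)=\infty.
\end{equation}

\section{Intervals of $\sigma$-Homeomorphism Types}\label{sec:intervals}

We now prove Theorem \ref{thm:interval}. Three lemmas show that $\Y_a$ is new, that each of its basic pieces absorbs it, and that its $G_\delta$ subsets fall into only two classes.

\subsection{Proof of $\Y_a\not\les\X_a$}

\begin{lemma}[Escape]\label{lem:escape}
Let $q$ be a state, and let $Z_0,Z_1,\ldots\subseteq\Q$ each embed into $\X_a$. Then $\Y_a(q)$ has a point of kind $a$ outside $\bigcup_iZ_i$. In particular $\Y_a(q)\not\les\X_a$, and $\Y_a(q)$ is not countable dimensional.
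\end{lemma}

\begin{proof}
We build a path $\nu_0\pi_0\nu_1\pi_1\cdots$, starting from $q_0=q$. Given $q_i$, let $\nu_i$ be an optimal path from $q_i$. Let $h$ be its last state, and let $V$ be the word of the whole path built so far. Choose $t$ with $\{z:Vz\in Z_i\}\subseteq H^a_t$. Let $\pi_i$ be a $q_i$-proper step from $h$ with a meeting of the form $(h,\ldots;a,t,\delta')$, and let $q_{i+1}$ be its last state.

By Lemma \ref{lem:optimal}(1) and downward induction on $i$, every path $\nu_i\pi_i\cdots\nu_k\pi_k$ is $a$-alive. So the word $y$ of the infinite path lies in $\Y_a(q)$, and it has kind $a$.

Write $y=Vz$ at stage $i$. The last pair of $q_{i+1}$ and Lemma \ref{lem:paths}(1) give $s_a\,t\,z\notin G_0$. By \eqref{eq:avoid}, $z\notin H^a_t$, so $y\notin Z_i$. The final assertion holds because $\X$ contains a Cantor set.
\end{proof}

\subsection{Absorption}

Put $\widehat\Y_a=\bigcup_p\Y_a(p)$, where $p$ ranges over all states.

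\begin{lemma}[Absorption]\label{lem:absorb}
For every state $q$ and every $b\leq a$, we have $\widehat\Y_b\les\Y_a(q)$.
\end{lemma}

\begin{proof}
We use induction on $a$. By Lemma \ref{lem:escape}, fix a point of kind $a$ in $\Y_a(q)$. By \eqref{eq:credit}, for each $n$ it has an anchor of credit greater than $n$. Follow its path to the end of the optimal segment that starts at this anchor. Let $h_n$ be the state reached, and let $V_n$ be the word read from the beginning. Lemma \ref{lem:optimal}(1) gives two inclusions:
\begin{align}
V_n\,\Y_b(h_n)&\subseteq\Y_a(q)&&\text{for every }b<a,\label{eq:sub}\\
V_n\,u\,\Y_a(p')&\subseteq\Y_a(q)&&\text{for every step $(h_n,u,p')$ with tag $a$ and $\delta(p')=n$.}\label{eq:host}
\end{align}
For the second, note that such a step is proper for the chosen anchor.

For $b<a$, the induction hypothesis and \eqref{eq:sub} give $\widehat\Y_b\les\Y_b(h_0)\les\Y_a(q)$. It remains to treat $\widehat\Y_a$. Choose $t$ with $\theta_n(t)=h_n$ for all $n$. For each $y\in\widehat\Y_a$ fix a state $p$ with $y\in\Y_a(p)$. We divide the points $y$ into three sets and show that each set is $\les\Y_a(q)$.

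The points with no coordinate in $t+\mathbb Q$ form a zero-dimensional set. This set embeds into $\Y_a(q)$, which is an uncountable Polish space.

The points that do not have kind $a$ are covered by the sets $\varphi[\widehat\Y_b]$ with $\varphi\in\Phi$ and $b<a$, by \eqref{eq:lower}. These have already been treated.

Finally, let $y$ have kind $a$ and a coordinate in $t+\mathbb Q$. Fix a member $w$ of $p$, and choose $e$ with $t_e(wy)=t$. By \eqref{eq:credit}, $y$ has an anchor $q'$, reached after a word $W$, such that
\[
\delta(q')=0,\qquad n:=n(q')\geq e,\qquad t_e(wW)=t.
\]
Then $(wW,e)$ is a requirement of $q'$, so $h_n=\theta_n(t)$ is a partner of $q'$.

Let $p'$ be the next anchor, and let $z\in\Y_a(p')$ be the corresponding tail of $y$. The step into $p'$ has tag $a$ and is $q'$-proper. Hence $h_n$ occurs in its meeting, and $\delta(p')=n$. By \eqref{eq:symmetry} there is a step $(h_n,u,p')$ with the same meeting. By \eqref{eq:host},
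\[
x=V_n\,u\,z\in\Y_a(q).
\]
Lemma \ref{lem:paths}(3) gives $\varphi,\psi\in\Phi$ with $y=\varphi(z)$ and $x=\psi(z)$. So the third set is covered by countably many sets, each of which is embedded into $\Y_a(q)$ by one of the maps $\psi\circ\varphi^{-1}$.
\end{proof}

\subsection{The Dichotomy for $G_\delta$ Subsets}

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
For every $G_\delta$ set $Z\subseteq\Y_a$, either $\Y_a\les Z$ or $Z\les\Cantor\oplus\bigoplus_{b<a}\Y_b$.
\end{lemma}

\begin{proof}
The set $Z$ is $G_\delta$ in $\Q$. Let $t$ be a code of it. Suppose first that no point of $Z$ of kind $a$ has a coordinate in $t+\mathbb Q$. Then the second alternative follows from Observation \ref{obs:zero}, \eqref{eq:lower} and Lemma \ref{lem:absorb}.

Otherwise, let $y\in Z$ have kind $a$ and satisfy $t_e(y)=t$. By \eqref{eq:selfcode}, $y\in G_e$. Choose an anchor $q_i$ of $y$ so late that $n(q_i)\geq e$ and $t_e(W_i)$ is defined. The empty word is a member of $p_*$, so $W_i$ is a member of $q_i$. Thus $(W_i,e)$ is a requirement of $q_i$. Since $y\in G_e$, the path of $y$ from $q_i$ never meets it.

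We claim that $W_{i+1}\,\Y_a(q_{i+1})\subseteq Z$. Let $x$ belong to the left side. The path of $x$ from $q_i$ agrees with that of $y$ as far as $q_{i+1}$. It therefore consists of the same optimal path, followed by a remainder whose initial segments are $q_i$-admissible. By Lemma \ref{lem:optimal}(1), the remainder meets no further requirement of $q_i$. So $(W_i,e)$ is never met, and $x\in G_e$ by Lemma \ref{lem:paths}(2). Since $t_e(x)=t$, we conclude from \eqref{eq:selfcode} that $x\in Z$.

Now Lemma \ref{lem:absorb} gives $\Y_a\les\Y_a(q_{i+1})\les Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
For $A\in\mathrm{Down}(P)$, put $\Y_A=\X\oplus\bigoplus_{a\in A}\Y_a$. For a Polish space $\Z$, put $A(\Z)=\{a\in P:\Y_a\les\Z\}$. This set is downward closed by Lemma \ref{lem:absorb}.

\begin{claim}
If $\Z$ is Polish and $\Z\les\Y_A$, then $\Z\les\Y_{A\cap A(\Z)}$.
\end{claim}

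By Fact \ref{fact:lav}, it suffices to prove the following by induction on $a\in A$: if a Polish space $W\les\Z$ embeds into $\Y_a$, then $W\les\Y_{A\cap A(\Z)}$. This is clear if $a\in A(\Z)$. Otherwise $\Y_a\not\les W$, and Lemma \ref{lem:dichotomy} gives $W\les\Cantor\oplus\bigoplus_{b<a}\Y_b$. Split $W$ into Polish pieces by Fact \ref{fact:lav}. The induction hypothesis and $\Cantor\les\X$ then prove the claim.

If $\X\les\Z\les\Y_P$, then $\Y_{A(\Z)}\les\Z$ by definition, and the claim gives the converse. So $A\mapsto\Y_A$ is a monotone map of $\mathrm{Down}(P)$ onto the interval $[\X,\Y_P]$.

It remains to show that $\Y_a\les\Y_B$ implies $a\in B$. If $a$ precedes $b$, then $\Y_a\les\X_b$, so $\Y_b\not\les\Y_a$ by Lemma \ref{lem:escape}. Thus every element of $A(\Y_a)$ other than $a$ precedes $a$. If $\Y_a\les\Y_B$ with $a\notin B$, the claim would give
\[
\Y_a\les\Y_{B\cap A(\Y_a)}\les\X_a.
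\]
This contradicts Lemma \ref{lem:escape}. So $\Y=\Y_P$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Take $\X=\Cantor$ and $P=\{a\}$. By the preceding proof, the type of $\Y_a$ is a minimal element of $\PP$ above the least one. Let $\mathbf K$ be a compactification of $\Y_a$ as in Fact \ref{fact:lelek}. It has the same type.

Weak infinite dimensionality follows by \name{Pol}'s argument \cite{Pol}. Write the remainder as a union of zero-dimensional sets $R_1,R_2,\ldots$, and let $(A_i,B_i)_{i\geq0}$ be pairs of disjoint closed sets in $\mathbf K$. For $i\geq1$, choose a partition between $A_i$ and $B_i$ that misses $R_i$. These partitions intersect in a compact subset of $\Y_a$, which is zero-dimensional. Some partition between $A_0$ and $B_0$ misses it.
\end{proof}

\section{The First-Order Theory}\label{sec:theory}

We finish with the proof of Theorem \ref{thm:theory}. An \emph{atom} is a minimal element of $\PP$ above the least one. Write $\mathrm{At}(z)$ for the set of atoms below $z\in\PP$.

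\begin{lemma}\label{lem:atoms}
Every countable set of atoms equals $\mathrm{At}(z)$ for some $z\in\PP$.
\end{lemma}

\begin{proof}
Let $z$ be the join of the given atoms $\Z_n$. Suppose that $\Z$ is an atom with $\Z\les\bigoplus_n\Z_n$. By Fact \ref{fact:lav}, some $G_\delta$ subset of $\Z$ that is not countable dimensional embeds into some $\Z_n$. By minimality, this subset has the type of both $\Z$ and $\Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theory}]
(1) By Birkhoff's representation theorem, every finite distributive lattice is $\mathrm{Down}(P)$ for some finite $P$. So it is an initial segment, by Theorem \ref{thm:interval} with $\X=\Cantor$.

Conversely, Fact \ref{fact:lav} shows that if $z\leq x\vee y$ in $\PP$, then $z=x'\vee y'$ for some $x'\leq x$ and $y'\leq y$. A finite upper semilattice with a least element and this property is a distributive lattice.

(2) Each $z\in\PP$ defines a graph $\Gamma(z)$ on $\mathrm{At}(z)$, by a first-order formula: distinct atoms $x,y$ are adjacent if there is $w$ with $x\vee y<w\leq z$ and $\mathrm{At}(w)=\{x,y\}$.

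Every countable graph arises in this way. Let $P$ consist of its vertices and edges, with each edge placed above its two endpoints. If the initial segment below $z$ is isomorphic to $\mathrm{Down}(P)$, then $\Gamma(z)$ is isomorphic to the given graph.

Fix formulas in the language of graphs which define a copy of $(\N,+,\times)$ on a set of vertices of some countable graph; see \cite[Section 5.5]{Hod}. Let $M(z)$ be the structure they define in $\Gamma(z)$. Call $z$ \emph{standard} if $M(z)$ satisfies Robinson arithmetic, and induction holds for every subset of the form $M(z)\cap\mathrm{At}(w)$. This is a first-order property of $z$.

By Lemma \ref{lem:atoms}, the standard part of $M(z)$ is a subset of this form. So $z$ is standard exactly when $M(z)\cong(\N,+,\times)$, and such $z$ exist. For standard $z$, the same lemma shows that the sets $M(z)\cap\mathrm{At}(w)$ range over all subsets of $M(z)$. This translates second-order arithmetic into the theory of $\PP$.

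In the other direction, Polish spaces are coded by reals as $G_\delta$ subsets of $\Q$. By Fact \ref{fact:lav}, the relation $\les$ is witnessed by a sequence of continuous maps with $G_\delta$ domains, which is again coded by a real. So the theory of $\PP$ translates into second-order arithmetic. Both translations can be made injective by padding, and Myhill's isomorphism theorem completes the proof.
\end{proof}

\end{document}
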